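\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Colorings of regular trees of almost minimal subword complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kim and Lim proved that the quotient graph of a Sturmian coloring of a regular tree, that is, a coloring with $b(n)=n+2$ colored $n$-balls, is a ray or a line. We determine how far this hypothesis can be relaxed. For colorings of unbounded type the conclusion holds whenever $\liminf b(n)/n=1$ and $b(n)\le \frac32n+O(1)$, and in particular when $b(n)=n+o(n)$. If either condition is relaxed, the quotient graph can be the whole tree.

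We also give sharp results for colorings of bounded type and for eventually periodic colorings, and a sharp bound on the number of ends of the quotient graph when $b(n+1)-b(n)$ is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be the $k$-regular tree, $k\ge3$, and let $\phi:VT\to\A$ be a coloring of its vertices by a finite alphabet. The subword complexity $b(n)$ of $\phi$ counts the colored balls of radius $n$ up to isomorphism. The quotient graph of $\phi$ is $X=\Gamma\backslash T$, where $\Gamma$ is the group of all color-preserving automorphisms. In this article we ask how small $b(n)$ must be in order to control the shape of $X$.

Subword complexity of colorings was introduced by Kim and Lim \cite{KL1}, with a view to commensurators of tree lattices. They extended the theorem of Morse and Hedlund \cite{MH} by showing that either $X$ is finite and $b$ is bounded, or $b(n)\ge n+2$ for all $n$. In the first case $\phi$ is called periodic. If $b(n)=n+2$ for all $n$, it is called Sturmian. The main theorem of \cite{KL1} states that the quotient graph of a Sturmian coloring is a ray or a line, with loops possibly attached. It is a ray if $\phi$ is of bounded type, which means that the orbit of a vertex can be recognized from a finite ball around it. It is one of two explicit rays exactly when $\phi$ is eventually periodic.

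Sturmian colorings were later described by an induction algorithm \cite{KL2}. Kim, Lee, Lim and Sim \cite{KLLS} treated quasi-Sturmian colorings, the non-periodic colorings for which $b(n)-n$ is bounded. For these, $X$ is a ray or a line in the case of unbounded type, and a ray attached to a finite graph in the case of bounded type. Examples of larger complexity are constructed in \cite{LL}, but we know of no structure theorem for $X$ beyond the quasi-Sturmian case.

Our main result is the following. We call $\phi$ \emph{uniformly recurrent} if each of its colored balls appears within a bounded distance of every vertex.

\begin{thmx}\label{A}
Let $\phi$ be a non-periodic coloring with $b(n)\le\beta n+O(1)$, where $1\le\beta\le\frac32$.
\begin{enumerate}
\item If $\phi$ is of unbounded type, then it is uniformly recurrent. If moreover $\liminf b(n)/n=1$, then $X$ is a ray or a line, with loops possibly attached.
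\item If $\phi$ is of bounded type, then $X$ has one end and infinitely many cut vertices, and the ball of radius $r$ around a fixed vertex of $X$ has at most $r/(2-\beta)+O(1)$ vertices.
\item The coloring $\phi$ is eventually periodic if and only if $X$ is one of the following two edge-indexed rays.
\end{enumerate}
\begin{center}
\begin{tikzpicture}
\foreach \y in {0,-1.1}{
  \foreach \x in {0,2,4,6} \fill (\x,\y) circle (2pt);
  \draw (0,\y)--(7.3,\y); \node at (7.7,\y) {$\cdots$};
  \foreach \x in {2,4,6}{
    \node at (\x-.25,\y-.25) {\scriptsize $1$};
    \node at (\x+.45,\y-.25) {\scriptsize $k-1$};}}
\node at (.25,-.25) {\scriptsize $k$};
\node at (.45,-1.35) {\scriptsize $k-1$};
\draw (-.25,-1.1) circle (.25);
\node at (-.7,-1.1) {\scriptsize $1$};
\end{tikzpicture}
\end{center}
\end{thmx}

The case $\beta=1$ recovers the description of $X$ in \cite{KLLS}. The theorem also covers every coloring with $b(n)=n+o(n)$, which is a strictly larger class (Example~\ref{ex:line}). For words, the corresponding class was studied by Aberkane \cite{Ab}, and the threshold $\frac32 n+O(1)$ for uniform recurrence is due to Ormes and Pavlov \cite{OP}.

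In part (2), the constant $1/(2-\beta)$ is optimal, and $X$ may branch infinitely often as soon as $b(n)-n$ is allowed to be unbounded (Example~\ref{ex:hairs}). Part (3) holds under the weaker hypothesis $\liminf b(n)/n<2$, which is optimal. In part (1), relaxing either condition makes the conclusion fail as badly as possible.

\begin{thmx}\label{B}
Let $k\ge3$, $\varepsilon>0$ and $f(n)\to\infty$. For each of the following properties there is a two-letter coloring of $T$, of unbounded type, which has that property and has no non-trivial color-preserving automorphism, so that $X=T$.
\begin{enumerate}
\item The coloring is uniformly recurrent, and $b(n)\le(1+\varepsilon)n+2$ for all $n$.
\item $\liminf b(n)/n=1$, and $b(n)\le\frac32n+f(n)$ for all large $n$.
\end{enumerate}
\end{thmx}

Thus, among colorings of unbounded type, the conditions $\liminf b(n)/n\le\alpha$ and $\limsup b(n)/n\le\beta$, with $1\le\alpha\le\beta$, force $X$ to be a ray or a line if and only if $\alpha=1$ and $\beta<\frac32$.

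Although linear complexity alone does not control $X$, bounded first differences do.

\begin{thmx}\label{C}
Let $\phi$ be a non-periodic coloring with $b(n+1)-b(n)\le K$ for all large $n$.
\begin{enumerate}
\item If $\phi$ is of unbounded type, there is a map $g:VX\to\Z$ which is at most $K$-to-one and changes by at most $1$ along each edge.
\item The graph $X$ has at most $\max\{2,K\}$ ends. This bound is attained for every integer $K\ge1$.
\end{enumerate}
\end{thmx}

Cassaigne \cite{Ca} proved that a word of linear complexity has bounded first differences. Theorems \ref{B} and \ref{C} show that this fails on trees, even for uniformly recurrent colorings with $b(n)\le(1+\varepsilon)n+2$.

\section{Subword complexity and type sets}

\subsection{Colored balls and the quotient graph}

We follow the terminology of \cite{KL1}. Write $x\sim_ny$ if there is a color-preserving isomorphism between the balls $B_n(x)$ and $B_n(y)$, and write $[B_n(x)]$ for the resulting \emph{colored $n$-ball}. Here $x$ and $y$ may lie in different colored $k$-regular trees. By convention $x\sim_{-1}y$ always holds. Put
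\[
\sigma(x,y)=\min\{n\ge0: x\not\sim_ny\}\in\{0,1,\dots,\infty\}.
\]
By compactness, $\sigma(x,y)=\infty$ if and only if a color-preserving isomorphism of the trees sends $x$ to $y$. We then say that $x$ and $y$ are \emph{in the same class}.

The vertices of $X$ are the classes. The index $i(x,y)$ is the number of neighbors in the class $y$ of a vertex in the class $x$. There is an edge from $x$ to $y$, or a loop if $x=y$, when $i(x,y)>0$. Colors, colored balls and the relations $\sim_n$ make sense for vertices of $X$. Any finite set of vertices of $X$ is separated by $\sim_n$ for all large $n$.

The next lemma is the well-known link between universal covers and color refinement; see for example \cite{KV}.

\begin{lemma}\label{lem:refine}
For $n\ge0$, we have $x\sim_{n+1}y$ if and only if $x$ and $y$ have the same color and their neighbors can be enumerated so that $x_i\sim_ny_i$ for $i=1,\dots,k$.
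\end{lemma}

\begin{proof}
Let $\approx_0$ be equality of colors, and define $\approx_{n+1}$ from $\approx_n$ by the condition in the statement. By induction, $\approx_{n+1}$ implies $\approx_n$, and $\sim_n$ implies $\approx_n$. Conversely, let $x\approx_ny$. We build $\psi:B_n(x)\to B_n(y)$ sphere by sphere so that $u\approx_{n-d(x,u)}\psi(u)$. If $d=d(x,u)<n$, the neighbors of $u$ and of $\psi(u)$ have the same $\approx_{n-d-1}$-classes, counted with multiplicity. This remains true after deleting the neighbor of $u$ closer to $x$, if there is one, and its image. So $\psi$ extends to the other neighbors of $u$.
\end{proof}

We record two consequences. First, if $\sigma(x,y)=n+1$ with $0\le n<\infty$, we can match the neighbors so that $x_i\sim_{n-1}y_i$, and some pair then fails to be $\sim_n$-equivalent. Hence
\begin{equation}\label{eq:back}
\sigma(x,y)=n+1\ \Longrightarrow\ \sigma(x',y')=n\ \text{ for some neighbors $x'$ of $x$ and $y'$ of $y$.}
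\end{equation}
Second, if $\sim_{n+1}$ coincides with $\sim_n$, then so do all later relations. So if there are at most $N$ classes, $x\sim_Ny$ implies that $x$ and $y$ are in the same class. If instead $\phi$ is non-periodic, then
\[
s(n):=b(n+1)-b(n)\ge1\quad\text{for all }n\ge0,
\]
so that $b(n)-n$ is non-decreasing.

\subsection{Type sets and colorings of bounded type}

A colored $n$-ball is \emph{special} if it has at least two extensions to a colored $(n+1)$-ball of $\phi$. There are at most $s(n)$ special $n$-balls. The \emph{type set} $\Lambda_x$ is the set of $n$ for which $[B_n(x)]$ is special. It is finite if and only if the class of $x$ is determined by $[B_m(x)]$ for some $m$.

The following lemma isolates an argument used in \cite{KL1} for Sturmian colorings of unbounded type.

\begin{lemma}\label{lem:prop}
Let $u,v\in VT$ be adjacent and let $n\in\Lambda_u$, $n\ge1$. Suppose that any two $\sim_n$-equivalent neighbors of $v$ are in the same class. Then $\Lambda_v$ meets $\{n-1,n,n+1\}$.
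\end{lemma}

\begin{proof}
Choose $u'$ with $\sigma(u,u')=n+1$, and a neighbor $v'$ of $u'$ with $v\sim_{n-1}v'$. If the conclusion fails, then $v\sim_{n+2}v'$, so $u'\sim_{n+1}w$ for some neighbor $w$ of $v$. Then $w\sim_nu$, so $w$ and $u$ are in the same class. Thus $u\sim_{n+1}u'$, a contradiction.
\end{proof}

For fixed $v$, the assumption on its neighbors holds for all large $n$. Therefore the type sets are either all finite or all infinite, and $\phi$ is said to be \emph{of bounded type} or \emph{of unbounded type} accordingly.

\begin{lemma}\label{lem:ends}
If $\phi$ is of bounded type, then $X$ has at most $\liminf b(n)/n$ ends.
\end{lemma}

\begin{proof}
Let $F\subset VX$ be finite and non-empty, and let $U_1,\dots,U_e$ be infinite components of $X-F$. Let $F'$ be the set of vertices outside $F$ adjacent to $F$. Choose $m$ so that each vertex of $F\cup F'$ is determined by its colored $m$-ball. For each $i$ and $1\le d\le n-m$, pick $v\in U_i$ with $d(v,F)=d$. Then $[B_n(v)]$ determines $d$. It also determines the set of vertices of $F'$ at distance $d-1$ from $v$, which is a non-empty subset of $U_i$. Hence $b(n)\ge e(n-m)$.
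\end{proof}

\section{Almost minimal subword complexity}

In this section $\phi$ is non-periodic, and we prove Theorem~\ref{A}.

\subsection{Colorings of bounded type}

A coloring of bounded type is not uniformly recurrent, since otherwise all of $X$ would lie within a bounded distance of one vertex. Below the threshold $\frac32$ the converse holds.

\begin{proposition}\label{prop:bounded}
Suppose that $\phi$ is not uniformly recurrent and that $b(n)\le\beta n+O(1)$ with $1\le\beta\le\frac32$. Then $\phi$ is of bounded type, and $X$ is as in Theorem~\ref{A}\,(2).
\end{proposition}

\begin{proof}
Choose a colored $m$-ball $D$ such that the distance to the set of centers of $D$ is unbounded, and let $h(v)$ be $m$ plus this distance. The function $h$ is defined on $VX$, changes by at most $1$ along edges, and takes every value $j\ge m$. If $h(u)\le n$ and $u\sim_nv$, then $h(v)=h(u)$.

For $m\le j\le n$, let $c_n(j)\ge1$ be the number of colored $n$-balls with center in $\{h=j\}$. For $n,r\ge m$, put
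\[
E_r(n)=\sum_{j=m}^{\min\{r,n\}}\bigl(c_n(j)-1\bigr),\qquad E(n)=E_n(n).
\]
These are non-decreasing in $n$ and $r$, and $E_r(n)\le E(n)$. Since $b(n)\ge n-m+1+E(n)$, there is $C\ge0$ with
\begin{equation}\label{eq:E}
E(n)\le\gamma n+C,\qquad \gamma=\beta-1\in[0,\tfrac12].
\end{equation}
The possibly infinite limit $E_r(\infty)=\lim_n E_r(n)$ equals $\#\{v\in VX:h(v)\le r\}-(r-m+1)$.

We claim that if $t>r$ and $E_r(t)>E_r(t-1)$, then there is $a\ge\max\{m,t-E(t)\}$ with
\begin{equation}\label{eq:key}
E_r(t)\le r+1+2C-(1-2\gamma)t-E(a).
\end{equation}
Indeed, there are $u_t,v_t$ with $\sigma(u_t,v_t)=t$ and $h(u_t)\le r$. By \eqref{eq:back} there are a walk $u_t,u_{t-1},\dots,u_0$ and vertices $v_n$ with $\sigma(u_n,v_n)=n$. Let $a$ be the largest index with $h(u_a)\ge a$. Then $m\le a<t$. For $a<n\le t$, the number $j=h(u_n)$ is at most $n-1$. So $h(v_n)=j$ and $c_n(j)>c_{n-1}(j)$. It follows that
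\[
E(t)\ge E(a)+t-a.
\]
Moreover $h(u_{a+1})\ge a-1$ and $h(u_t)\le r$. So each $j$ with $r<j\le a-1$ equals $h(u_n)$ for some $a<n\le t$, and therefore has $c_t(j)\ge2$. This gives
\[
E(t)\ge E_r(t)+a-1-r.
\]
Adding the last two inequalities and using \eqref{eq:E} proves the claim.

Now add $\gamma$ times \eqref{eq:key} to $1-2\gamma$ times the inequality $E_r(t)\le\gamma t+C$. The terms in $t$ cancel, and we get
\[
(1-\gamma)E_r(t)\le\gamma(r+1)+C.
\]
This holds at every $t>r$ where $E_r$ increases, and at $t=r$ by \eqref{eq:E}. So it holds for $E_r(\infty)$, and
\[
\#\{v\in VX:h(v)\le r\}\le\frac{r+1+C}{2-\beta}.
\]
The $r$-ball around $x$ in $X$ lies in $\{h\le h(x)+r\}$, which gives the growth bound. Each level $\{h=j\}$ is finite, so it is separated by $\sim_n$ for some $n\ge j$. Its vertices are then determined by their colored $n$-balls, and $\phi$ is of bounded type.

We next show that infinitely many levels consist of a single vertex. Otherwise $E_r(\infty)\ge r-C'$ for some $C'$ and all $r$, and so $E(n)\to\infty$. For large $r$ we have $E_r(\infty)>E_r(r)$ by \eqref{eq:E}. Let $t>r$ be the last time at which $E_r$ increases. The claim gives $a\ge t-E(t)\ge r/2-C$ with $E(a)\le1+2C+C'$. This is impossible for large $r$.

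A level $j>m$ consisting of one vertex separates the finite set $\{h<j\}$ from $\{h>j\}$. Every ray in $X$ passes through all but finitely many of these cut vertices, so $X$ has one end.
\end{proof}

\subsection{Eventually periodic colorings}

A coloring is \emph{eventually periodic} if, for some finite subtree, it agrees on each component of the complement with a periodic coloring of $T$. Note that $X$ is one of the two rays in Theorem~\ref{A} exactly when the classes are the spheres around a point $o$ which is a vertex or the midpoint of an edge.

\begin{proposition}\label{prop:ep}
Suppose that $\liminf b(n)/n<2$. Then $\phi$ is eventually periodic if and only if $X$ is one of the two rays in Theorem~\ref{A}.
\end{proposition}

\begin{proof}
Let $\phi$ be eventually periodic. Every colored ball that appears infinitely often in $T$ appears in one of finitely many periodic colorings. Since $b$ is unbounded, some colored ball appears only finitely often. Hence $\phi$ is of bounded type and $\Gamma$ has a finite orbit. So $\Gamma$ fixes a point $o$ which is a vertex or the midpoint of an edge. The distance to $o$ is then constant on classes. Each vertex of $T$ at distance at least $1$ from $o$ has one neighbor closer to $o$, and its other neighbors are farther away. So, apart from a possible loop, $X$ is a tree in which every vertex has a neighbor farther from $o$. If a sphere around $o$ contained two classes, $X$ would have at least two ends, contrary to Lemma~\ref{lem:ends}.

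Conversely, let $X$ be one of the two rays. Number its vertices $0,1,2,\dots$ and let $w_d$ be the color of $d$. Since $k-1\ge2$, Lemma~\ref{lem:refine} shows that, for $d,d'\ge1$, the relation $d\sim_{n+1}d'$ implies both $d+1\sim_nd'+1$ and $d-1\sim_nd'-1$. Hence for $d\ge n$ the colored $n$-ball at $d$ determines $w_{d-n}\cdots w_{d+n}$. For some $n$, the word $w$ therefore has at most $b(n)<2n$ subwords of length $2n+1$. By the Morse--Hedlund theorem \cite{MH}, $w$ is eventually periodic. So on each component of the complement of a large ball around $o$, the color is a periodic function of the Busemann function of an end of $T$. The same formula defines a periodic coloring of all of $T$.
\end{proof}

\begin{remark}
The constant $2$ is optimal. Color the endpoints of one edge by $1$ and $2$, and all other vertices by $0$. This coloring is eventually periodic, $b(n)=2n+3$, and $X$ is a line.
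\end{remark}

\subsection{Colorings of unbounded type}

\begin{proposition}\label{prop:ur}
If $\phi$ is uniformly recurrent and $\liminf b(n)/n=1$, then $X$ is a ray or a line, with loops possibly attached.
\end{proposition}

\begin{proof}
Call $x\in VT$ a \emph{branch vertex} if $B_1(x)$ meets at least four classes. Since $X$ is infinite and connected, it suffices to show that there is no branch vertex.

Suppose there is one. Among the branch vertices choose $x_0$ so that $B_2(x_0)$ meets the largest possible number $N$ of classes. Choose $m$ so that $\sim_m$ separates these $N$ classes, and let $D=[B_{m+2}(x_0)]$. If $x$ is any center of $D$, then $B_1(x)$ meets at least four $\sim_m$-classes and $B_2(x)$ meets $N$ of them. By the maximality of $N$, any two $\sim_m$-equivalent vertices of $B_2(x)$ are in the same class.

For $n\ge m+2$, let $b_D(n)$ be the number of colored $n$-balls whose central $(m+2)$-ball is $D$. Suppose that $b_D(n+1)>b_D(n)$. Then $n\in\Lambda_x$ for some center $x$ of $D$, and Lemma~\ref{lem:prop} applies to $x$ and each of its neighbors. So four vertices of $B_1(x)$, no two of them $\sim_m$-equivalent, are centers of special balls with radii in $\{n-1,n,n+1\}$. Thus $s(n-1)+s(n)+s(n+1)\ge4$. Put $s'=s-1\ge0$. As $b_D(n+1)-b_D(n)\le s(n)$, we get
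\[
b_D(n+1)-b_D(n)\le s'(n-1)+2s'(n)+s'(n+1).
\]
This also holds when the left side vanishes. Summing over $n$ gives
\[
b_D(n)\le4\bigl(b(n+1)-n\bigr)+O(1).
\]

On the other hand, every vertex lies within some fixed distance $R$ of a center of $D$. So every colored $(n-R)$-ball lies in one of the balls counted by $b_D(n)$, at one of at most $k^{R+1}$ positions. Hence $n-R\le b(n-R)\le k^{R+1}b_D(n)$. The two estimates give $\liminf b(n)/n\ge1+1/(4k^{R+1})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A coloring of unbounded type is uniformly recurrent by Proposition~\ref{prop:bounded}, so Proposition~\ref{prop:ur} gives (1). A coloring of bounded type is not uniformly recurrent, so Proposition~\ref{prop:bounded} gives (2). Proposition~\ref{prop:ep} gives (3).
\end{proof}

\section{Colorings without symmetry and other examples}

\subsection{Gluing blocks}

A \emph{block} is a colored tree $P$ with degrees at most $k$, to each vertex $v$ of which we attach $k-\deg v$ loops of index $1$. Its universal cover is a colored $k$-regular tree made of copies of $P$, called \emph{tiles}. Adjacent tiles are mirror images of each other across a lift of a loop. The relations $\sim_n$ and the function $\sigma$ are thus defined for vertices of blocks. They are computed by Lemma~\ref{lem:refine}, where each loop at $v$ counts as one neighbor equal to $v$.

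A finite block with $|P|$ vertices has $(k-2)|P|+2\ge3$ loops. An increasing union of blocks $P_j$ is a block. The colored $n$-ball of a given vertex in the union is the same as in $P_j$ for all large $j$.

To \emph{glue} blocks $P$ and $Q$ along a loop at $p\in P$ and a loop at $q\in Q$, we replace these two loops by an edge $[p,q]$. The result is denoted by $P\bowtie Q$.

\begin{lemma}\label{lem:glue}
Let $n=\sigma(p,q)\le\infty$. If $x'\in P\bowtie Q$ is the copy of $x\in P$, then
\[
\sigma(x,x')=n+1+d(x,p).
\]
The same holds for $x\in Q$, with $q$ in place of $p$.
\end{lemma}

\begin{proof}
Let $\delta(x)$ be $d(x,p)$ on $P$ and $d(x,q)$ on $Q$. We show by induction on $t$ that $x\sim_tx'$ if and only if $t\le n+\delta(x)$. This is clear for $t=0$. Assume it for $t$, and let $x\in P$, say. Pair each neighbor $y$ of $x$ with the neighbor $y'$ of $x'$, except that for $x=p$ the deleted loop gives the pair $(p,q')$.

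If $t<n+\delta(x)$, all pairs are $\sim_t$-equivalent; for the exceptional pair, $p\sim_tq\sim_tq'$. Hence $x\sim_{t+1}x'$. If $t=n+\delta(x)$, exactly one pair is not $\sim_t$-equivalent. For $x\ne p$ it is the pair given by the unique neighbor of $x$ closer to $p$, and for $x=p$ it is $(p,q')$. Hence $x\not\sim_{t+1}x'$. If $t>n+\delta(x)$, then already $x\not\sim_tx'$.
\end{proof}

A \emph{marked block} is a finite block $P$ with two distinguished loops, called \emph{inner} and \emph{outer}. Let $\ell(P)$ be the number of vertices on the path joining them, and let $P^*$ be $P$ with the two marks exchanged. The \emph{depth} of an unordered pair $(P,Q)$ of marked blocks is $\sigma(p,q)$, where $p$ and $q$ carry the inner loops. Marked blocks are glued along their inner loops. We mark $P\bowtie Q$ by taking the outer loop of $P$ as inner and the outer loop of $Q$ as outer. Both $|\cdot|$ and $\ell$ are additive under this operation.

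The \emph{move keeping $P$} replaces $(P,Q)$ by $(P^*,P\bowtie Q)$. It is modeled on the concatenations in the induction algorithm of \cite{KL2}. By Lemma~\ref{lem:glue}, if the depth was $n$, then it becomes $n+\ell(P)$, and each vertex of the new pair is $\sim_n$-equivalent to the vertex of which it is a copy. The \emph{initial pair} consists of two one-vertex blocks colored $0$ and $1$. It has depth $0$.

\subsection{Complexity at most $(1+\varepsilon)n+2$}

We may assume $\varepsilon\le\frac12$. Call a marked block $P$ \emph{thin} if $|P|<(1+\varepsilon/3)\ell(P)$. Call a pair $(P,Q)$ \emph{good} if both blocks are thin and the depth is $\ell(P)+\ell(Q)-2$. The initial pair is good, and moves preserve goodness.

\begin{lemma}\label{lem:stage}
Let $(P,Q)$ be a good pair of depth $n$, and let $u\ne v$ be vertices of $P$. There is a finite sequence of good pairs from $(P,Q)$ to a pair $(P^+,Q^+)$, of depth $n^+$, with the following properties.
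\begin{enumerate}
\item At each step the depth increases, from $N$ to at most $2N+1$, and every vertex of the new pair is $\sim_N$-equivalent to a vertex of the old one.
\item The block $P^+$ contains a copy of $P$ in which every loop has become an edge. Each $x\in P$ is $\sim_n$-equivalent to its copy $x^+$.
\item $u^+\not\sim_{n^+}v^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $P$ with a tile of its universal cover. The vertices $z$ of the cover with $d(u,z)=d(u,v)+d(v,z)$ form an infinite subtree. Choose a tile $P'$ in this subtree, far from $P$. We may assume that the path from $P$ enters $P'$ through a lift of an unmarked loop. Indeed, if it does not, we replace $P'$ by the next tile across an unmarked loop, which exists since $P$ has at least three loops.

Let $\widetilde P$ be the block formed by $P$, the tiles adjacent to $P$, and the chain of tiles leading to $P'$. The marked loops of $P'$ are still loops of $\widetilde P$, and we use them to mark $\widetilde P$. Then $\ell(\widetilde P)=\ell(P)$. The vertex $p$ carrying the inner loop satisfies $d(v,p)<d(u,p)$. By Lemma~\ref{lem:glue} with infinite depth, each vertex of $\widetilde P$ is in the same class as the corresponding vertex of $P$.

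Starting from $(P,Q)$, make $2M$ moves keeping $P$ and $P^*$ alternately. We reach a good pair $(P,Q')$ of depth $n'$, where
\[
n'=n+2M\ell(P),\qquad |Q'|=|Q|+2M|P|,\qquad \ell(Q')=\ell(Q)+2M\ell(P).
\]
Since $P$ is thin, we can take $M$ so large that
\[
n'\ge|P|,\qquad \ell(Q')\ge|\widetilde P|,\qquad |Q'|+|\widetilde P|<(1+\varepsilon/3)\ell(Q').
\]
The pair $(\widetilde P,Q')$ also has depth $n'$. As the last step, apply to it the move keeping $Q'$. This gives $P^+=Q'\bowtie\widetilde P$ and $Q^+=(Q')^*$, of depth $n^+=n'+\ell(Q')$. The pair $(P^+,Q^+)$ is good. Each block of a good pair of depth $N$ has $\ell\le N+1$, so (1) holds. Property (2) holds by construction and Lemma~\ref{lem:glue}.

For (3), put $t=n'+1+d(v,p)\le n^+$. By Lemma~\ref{lem:glue}, $\sigma(v,v^+)=t$ and $\sigma(u,u^+)>t$. If $u^+\sim_tv^+$, it would follow that $\sigma(u,v)=t$ in $P$. This is impossible, because $t>|P|$ and $P$ has at most $|P|$ classes.
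\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}\,(1)]
Apply one move to the initial pair, and let $P_0$ be the resulting block with two vertices. Then apply Lemma~\ref{lem:stage} repeatedly, obtaining blocks $P_0\subset P_1\subset\cdots$. Choose the vertices $u,v$ at each stage so that every pair of distinct vertices of $\bigcup P_j$ is chosen at some stage.

By (2) the union has no loops, so it is the tree $T$ with a coloring $\phi$. Also by (2), a vertex of $P_j$ has the same colored ball in $T$ as in $P_j$, up to the radius given by the depth of the pair $(P_j,Q_j)$. So by (3) no two vertices of $T$ are in the same class, and $X=T$.

Let $0=N_0<N_1<\cdots$ be the depths of all the good pairs constructed. By (1), every vertex of $T$ is $\sim_{N_i}$-equivalent to a vertex of the $i$-th pair. Hence $b(N_i)\le(1+\varepsilon/3)(N_i+2)$. If $N_i<n\le N_{i+1}$, then $N_{i+1}+2\le2N_i+3\le3n$. Since $b(n)-n$ is non-decreasing,
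\[
b(n)-n\le b(N_{i+1})-N_{i+1}\le2+\frac{\varepsilon}{3}(N_{i+1}+2)\le2+\varepsilon n.
\]
Also $b(0)=2$. As $X$ has infinitely many ends, $\phi$ is of unbounded type by Lemma~\ref{lem:ends}. It is uniformly recurrent by Theorem~\ref{A}\,(1).
\end{proof}

\subsection{Complexity at most $\frac32n+f(n)$}

The next construction is a branching version of the words defined by $w_{j+1}=w_j0^{L_j}w_j$; compare \cite{OP}. Let $P$ be a finite block with a distinguished \emph{base loop}. For $1\le L\le\infty$, let $P[L]$ be obtained by gluing to the base loop the end of a \emph{hair}, that is, a path of $L$ vertices colored $0$.

\begin{proof}[Proof of Theorem~\ref{B}\,(2)]
Let $P_0$ be a single vertex colored $1$, with a base loop. Given $P_j$, choose an integer $L_j>L_{j-1}$, to be specified below. Choose also a loop other than the base loop, say at the vertex $z$. Let $P_{j+1}$ be obtained by gluing $P_j[L_j]$ to a second copy of $P_j$ along the two copies of this loop. The base loop of $P_{j+1}$ is that of the second copy, and we identify $P_j$ with the first copy. We always choose one of the oldest available loops. Then every loop eventually becomes an edge, and $\bigcup P_j$ is the tree $T$ with a coloring $\phi$.

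Put $H_j=P_j[\infty]$, so that $H_{j+1}=P_j[L_j]\bowtie H_j$. Let $x\mapsto\bar x$ denote the natural maps from $P_j[L_j]$ and from $H_{j+1}$ to $H_j$. They preserve the distance $\rho$ to the color $1$. Let $q$ be the tip of the hair of $P_j[L_j]$, so that $\rho(q)\ge L_j$. The block $H_j$ is obtained by gluing a ray colored $0$ at $q$, and $\sigma(q,y)=\rho(q)$ for each vertex $y$ of that ray. By Lemma~\ref{lem:glue},
\begin{equation}\label{eq:hair}
\sigma(x,\bar x)=\rho(q)+1+d(x,q)\qquad\text{for }x\in P_j[L_j].
\end{equation}
In particular, the gluing which produces $H_{j+1}$ has
\[
n_j:=\sigma(z,\bar z)=\rho(q)+1+d(z,q)>2L_j.
\]
It follows that $x\sim_{L_j}\bar x$ for all $x\in H_{j+1}$. Iterating, every vertex of $T$ is $\sim_{L_j}$-equivalent to a vertex of $H_j$, and a vertex of $P_j$ has the same colored $L_j$-ball in $T$ as in $H_j$.

We show by induction that, for a suitable choice of the $L_j$, no two vertices of $H_j$ are in the same class. For $H_0$ they are distinguished by $\rho$. Assume the statement for $H_j$. Take $L_j$ so large that $\sim_{L_j}$ separates the finite set of vertices of $H_j$ with $\rho\le\max_{P_j}\rho$. Each of the other vertices of $H_j$ is determined by its value of $\rho$.

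Suppose that $x\ne y$ in $H_{j+1}$ are in the same class. Then $\rho(\bar x)=\rho(\bar y)$ and $\bar x\sim_{L_j}\bar y$, so $\bar x=\bar y$. Thus $x$ and $y$ are the copies of some $x_0\in P_j[L_j]$ and of $\bar x_0\in H_j$, in some order. By Lemma~\ref{lem:glue}, they are $\sim_t$-equivalent to these two vertices for $t=n_j+d(x_0,z)$. But $t\ge\sigma(x_0,\bar x_0)$ by \eqref{eq:hair} and the triangle inequality. Hence $x\not\sim_ty$, a contradiction. This completes the induction. Since $\sim_{L_j}$ separates the vertices of $P_j$ in $H_j$, it separates them in $T$. Therefore $X=T$.

It remains to count balls. The block $H_j$ has at most $|P_j|+n+1$ colored $n$-balls, since all balls far along the hair are colored $0$. In particular $b(L_j)\le|P_j|+L_j+1$. Let $L_j\le n\le L_{j+1}$, so that every colored $n$-ball of $\phi$ appears in $H_{j+1}$. If $n\ge2L_j$, then
\[
b(n)\le|P_{j+1}|+n+1=2|P_j|+L_j+n+1\le\tfrac32n+2|P_j|+1.
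\]
If $n<2L_j$, then $n<n_j$, so every colored $n$-ball of $H_{j+1}$ appears in $H_j$ or in $P_j[L_j]$. By \eqref{eq:hair}, at most $n-L_j$ vertices $x\in P_j[L_j]$ have $x\not\sim_n\bar x$. Hence
\[
b(n)\le|P_j|+n+1+(n-L_j)\le\tfrac32n+|P_j|+1.
\]
Now require in addition that $L_j\ge j|P_j|$, and that $f(n)\ge2|P_j|+1$ for all $n\ge L_j$. Both bounds in the theorem follow. The coloring is of unbounded type by Lemma~\ref{lem:ends}.
\end{proof}

\subsection{Further examples}

\begin{example}[Unbounded type, with $b(n)-n\to\infty$ arbitrarily slowly]\label{ex:line}
We use blocks which are paths marked at their two ends, so that $\ell(P)=|P|$. Call a pair of depth $n$ \emph{separated} if no two of its vertices are $\sim_n$-equivalent. The initial pair is separated. By Lemma~\ref{lem:glue}, moves preserve this property, and they preserve the number $|P|+|Q|-n$.

Starting from the initial pair, repeat the following stage. Make $2M$ moves keeping $P$ and $P^*$, reaching $(P,Q')$ with $|Q'|\ge2|P|$. Replace $P$ by its double $\widetilde P=P^*\bowtie P^*$, which does not change the depth. Then make the move keeping $Q'$, and put $P^+=Q'\bowtie\widetilde P$. The two copies in $\widetilde P$ of a vertex of $P$ have different distances to the inner loop, both less than $|Q'|$. So Lemma~\ref{lem:glue} shows that the new pair is again separated. During the stage, $|P|+|Q|-n$ increases by $|P|$, and only at the last step.

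Identify $P$ with the half of $\widetilde P$ adjacent to $Q'$. The union of the successive blocks $P$ is then a line with loops, no two vertices of which are in the same class. It is therefore the quotient graph of its universal cover, and this coloring is of unbounded type by Lemma~\ref{lem:ends} and the following count. The line contains a copy of every block constructed, so $b(n)=|P|+|Q|$ for each of the separated pairs, $n$ being its depth. Hence $b(n)-n\to\infty$, as slowly as we wish if the numbers $M$ grow fast enough.
\end{example}

\begin{example}[Bounded type]\label{ex:hairs}
Take a ray $0,1,2,\dots$ with the vertex $0$ colored $1$ and all others colored $0$. Attach a hair of $L_j$ vertices at the vertex $r_j$, where $r_{j+1}>r_j+2L_j$, and regard the result as a block.

Its ball of radius $r_j+L_j$ around $0$ has a symmetry exchanging the $j$-th hair with the last segment of the ray. The rest of the block is colored $0$ and is glued to this ball at the vertex $r_j+L_j$. By Lemma~\ref{lem:glue}, the two vertices at distance $r_j+L_j-d$ from $0$ have $\sigma=r_j+L_j+1+d$, for $0\le d<L_j$. So the block is the quotient graph of its universal cover, the coloring is of bounded type, and
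\[
b(n)=n+2+\sum_j\min\bigl\{L_j,\max\{0,n-r_j-L_j\}\bigr\}.
\]
With $L_j=1$, the graph $X$ branches infinitely often while $b(n)-n$ grows as slowly as we wish. With $L_j/r_j\to\lambda>0$ and $r_{j+1}/r_j\to\infty$, the number $\beta=\limsup b(n)/n$ equals $1+\lambda/(1+2\lambda)$, which can be any number in $(1,\frac32)$. The ball of radius $r=r_j+L_j$ in $X$ then has asymptotically $r(1+2\lambda)/(1+\lambda)=r/(2-\beta)$ vertices. So the constant in Theorem~\ref{A}\,(2) cannot be lowered.
\end{example}

\section{Colorings with bounded first differences}

In this section $\phi$ is non-periodic and $s(n)\le K$ for all large $n$. Call an integer-valued function on a graph \emph{Lipschitz} if it changes by at most $1$ along each edge.

\begin{proof}[Proof of Theorem~\ref{C}\,(1)]
Fix $x\in VX$, and let $F$ be the $r$-ball around $x$ in $X$. For all large $n$, Lemma~\ref{lem:prop} applies to every edge of $F$, and $n$ lies in at most $K$ of the sets $\Lambda_u$, $u\in F$.

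We first show that $\Lambda_x$ has arbitrarily long gaps. Otherwise it meets every interval of $L$ non-negative integers, for some $L$. By Lemma~\ref{lem:prop}, a vertex at distance $d$ from $x$ then has a type set of lower density at least $1/(L+2d)$. Hence $\sum_{d=0}^r1/(L+2d)\le K$ for every $r$, which is false.

So for each $r$ we can choose $N$ arbitrarily large with $\Lambda_x\cap[N-r,N+r]=\emptyset$. By Lemma~\ref{lem:prop}, $N\notin\Lambda_u$ for all $u\in F$. Put
\[
g_r(u)=\min\{n\in\Lambda_u:n>N\},\qquad u\in F,
\]
which is finite because $\phi$ is of unbounded type. This map is at most $K$-to-one. If $u,v\in F$ are adjacent, then $\Lambda_v$ contains an element within $1$ of $g_r(u)$. This element is not $N$, so $g_r(v)\le g_r(u)+1$. Thus $g_r$ is Lipschitz, and a subsequence of $g_r-g_r(x)$ converges pointwise to the required map.
\end{proof}

For part (2), let $\phi$ be of unbounded type. Let $F$ be a finite connected subgraph of $X$ such that $X-F$ has $e\ge3$ components, all of them infinite. Call a component \emph{recurrent} if every colored ball of $\phi$ is centered at infinitely many of its vertices, and \emph{transient} otherwise. The next proof uses the three-branch argument familiar from the pathwidth of trees \cite{EST}.

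\begin{lemma}\label{lem:rec}
At most two components are recurrent.
\end{lemma}

\begin{proof}
For a finite tree $S$, let $w(S)$ be the least $w$ such that $S$ admits an at most $w$-to-one Lipschitz function. By Theorem~\ref{C}\,(1), $w(S)\le K$ for every finite subtree $S$ of $X$. Choose such a subtree with $w(S)$ maximal.

Lift $S$ isomorphically to $T$, inside a ball $B_r(x)$, and let $\sim_m$ separate its vertices. If $y\sim_{r+m}x$, then $B_r(y)$ contains a copy of $S$ whose vertices are in distinct classes. This copy projects isomorphically into $X$. Hence each recurrent component contains a copy of $S$.

Suppose three components contain copies $S_1,S_2,S_3$. Join each copy to $F$ by a shortest path, and add a spanning tree of $F$. This gives a subtree $S'$ of $X$ in which any two of the $S_i$ are connected by a path avoiding the third. A Lipschitz function on $S'$ takes some value $l_i$ at least $w(S)$ times on $S_i$. Say $l_1\le l_2\le l_3$. Then the function also takes the value $l_2$ outside $S_2$. So $w(S')>w(S)$, a contradiction.
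\end{proof}

\begin{lemma}\label{lem:trans}
If there are $\nu$ transient components, then $K\ge\nu+2$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_\nu$ be the transient components and let $U$ be their union. For each $x\in VX$,
\begin{equation}\label{eq:iso}
\text{for all large $n$, no vertex of $U$ other than $x$ is $\sim_n$-equivalent to $x$.}
\end{equation}
Indeed, for large $n$ the ball $[B_n(x)]$ contains a colored ball which has only finitely many centers in $U_i$. So only finitely many vertices of $U_i$ are $\sim_n$-equivalent to $x$, and increasing $n$ excludes those other than $x$.

Let $\C^0_n$ be the set of colored $n$-balls centered at infinitely many vertices of $U$. Let $\C^i_n$ be the union of $\C^0_n$ and the set of colored $n$-balls centered in $U_1\cup\dots\cup U_i$. Restriction maps $\C^i_{n+1}$ onto $\C^i_n$. Put $s^i(n)=|\C^i_{n+1}|-|\C^i_n|\ge0$.

We claim that $s^i(n)>s^{i-1}(n)$ for $1\le i\le\nu$ and all large $n$. It suffices to find a ball in $\C^i_{n+1}\setminus\C^{i-1}_{n+1}$ whose restriction lies in $\C^{i-1}_n$. Fix a ray in $U_i$. By \eqref{eq:iso}, the $(n+1)$-ball of its first vertex is not in $\C^{i-1}_{n+1}$ when $n$ is large. Far along the ray, all $(n+1)$-balls are in $\C^0_{n+1}$. So there are adjacent $u,v\in U_i$ with $[B_{n+1}(u)]\notin\C^{i-1}_{n+1}$ and $[B_{n+1}(v)]\in\C^{i-1}_{n+1}$.

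Every vertex $z\sim_{n+1}v$ has a neighbor which is $\sim_n$-equivalent to $u$. If there are infinitely many such $z$ in $U$, then $[B_n(u)]\in\C^0_n$. Otherwise some such $z$ lies in a component $U_j$ with $j<i$. By \eqref{eq:iso}, applied to the finitely many vertices adjacent to $F$, this $z$ is not adjacent to $F$ when $n$ is large. So its neighbors lie in $U_j$, and again $[B_n(u)]\in\C^{i-1}_n$. This proves the claim, and $s^\nu(n)\ge\nu$ for large $n$.

Since $e\ge3$, some vertex of $X$ has three neighbors other than itself. Apply Lemma~\ref{lem:prop} to this vertex, whose type set is infinite. We find infinitely many $n$ for which two of these four vertices, say $x$ and $y$, are centers of distinct special $n$-balls. By \eqref{eq:iso}, for large $n$ each of $[B_n(x)]$ and $[B_n(y)]$ has at most one extension in $\C^\nu_{n+1}$. So each of them contributes at least $1$ to $s(n)$ and nothing to $s^\nu(n)$. Thus $K\ge s(n)\ge s^\nu(n)+2\ge\nu+2$.
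\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}\,(2)]
If $\phi$ is of bounded type, then $X$ has at most $\liminf b(n)/n\le K$ ends by Lemma~\ref{lem:ends}. If it is of unbounded type, Lemmas~\ref{lem:rec} and~\ref{lem:trans} give $e\le\nu+2\le K$ whenever $e\ge3$. So $X$ has at most $\max\{2,K\}$ ends.

For $K=1$ the bound is attained by the Sturmian colorings in \cite{KL1} whose quotient graph is a line. For $K\ge2$, take a path of $K$ vertices colored $1,\dots,K$ and attach an infinite hair to each of them. This block is the quotient graph of its universal cover. It has $K$ ends, and $b(n)=K(n+1)+1$.
\end{proof}

\end{document}
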